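\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[]{Every semialgebraic set is the pseudo-K\"ahler locus\\ of a holomorphic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

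\keywords{Complex manifold; pseudo-K\"ahler metric; neutral Calabi-Yau structure; holomorphic deformation; blow-up; semialgebraic set}

\begin{abstract}
The pseudo-K\"ahler locus of a holomorphic family of compact complex manifolds is the set of parameters whose fibres carry a pseudo-K\"ahler metric. For positive-definite metrics the corresponding set is open, by a theorem of Kodaira and Spencer. Latorre and Ugarte found that in the indefinite case it can be a point or a real line. We prove a universality theorem: every semialgebraic subset of a bounded domain of $\C^k$ is a pseudo-K\"ahler locus. In particular, both the locus and its complement can have interior points. For every real constructible set we also obtain a family with trivial canonical bundles whose fibres are neutral Calabi-Yau over that set and not pseudo-K\"ahler elsewhere. Conversely, we show that any pseudo-K\"ahler locus is locally a finite union of relatively open subsets of holomorphic preimages of real constructible sets.
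\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}\label{intro}

\noindent
A \emph{pseudo-K\"ahler metric} on a complex manifold $X=(M,J)$ is a closed, real, non-degenerate form $F$ of bidegree $(1,1)$. We say that $F$ has \emph{signature} $(P,Q)$ if the Hermitian form $F(v,Jv)$ has $P$ positive and $Q$ negative eigenvalues. Thus $F$ is K\"ahler when $Q=0$, and it is called \emph{neutral} when $P=Q$. A neutral metric together with a parallel holomorphic volume form is a \emph{neutral Calabi-Yau} structure, and such a metric is Ricci-flat. Compact examples with no K\"ahler metric are found among complex surfaces \cite{Petean}, nilmanifolds \cite{FPPS,LU2} and solvmanifolds \cite{Yamada}.

Let $\{X_t\}_{t\in\Delta}$ be a holomorphic family of compact complex manifolds. The set of those $t$ for which $X_t$ is K\"ahler is open by the stability theorem of Kodaira and Spencer \cite{KS}. Demailly and P\u{a}un conjectured that, if $\Delta$ is connected and this set is not empty, its complement lies in a countable union of proper analytic subsets \cite[Section 5]{DP}. It is natural to ask what becomes of these statements for the \emph{pseudo-K\"ahler locus}
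$$
\{\,t\in\Delta \mid X_t \text{ admits a pseudo-K\"ahler metric}\,\}.
$$
This problem was raised by Latorre and Ugarte \cite{LU}. They proved that the locus is open for families of surfaces, and whenever the Bott-Chern number $h^{1,1}_{\rm BC}(X_t)$ is constant. They also gave a family of nilmanifolds over the disc whose locus is the origin, and a deformation of a neutral Calabi-Yau nilmanifold whose locus is a diameter. In both examples the metric disappears because every closed $(1,1)$-form acquires zero volume. We are not aware of any general result on the sets that can occur.

In this paper we prove that \emph{every semialgebraic set occurs}. This is a universality theorem in the spirit of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}. It shows that neither the Kodaira-Spencer theorem nor the Demailly-P\u{a}un conjecture has an indefinite analogue, even in a weakened form. For instance, a family over a disc can be pseudo-K\"ahler exactly over a smaller open disc, or exactly over a smaller closed disc. The contents of the paper are as follows.

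Section~\ref{general} deals with arbitrary pseudo-K\"ahler manifolds. In Theorem~\ref{structure} we prove that any pseudo-K\"ahler locus is, locally, a finite union of relatively open subsets of holomorphic preimages of real constructible sets. We then obtain from the maximum principle an obstruction that bounds the signature of a metric in terms of its class on K\"ahler submanifolds. We also show that blowing up a submanifold with definite normal bundle preserves the pseudo-K\"ahler property.

Section~\ref{CY} concerns neutral Calabi-Yau manifolds. We attach to each system of linear equations depending on $t$ a family of torus fibrations over a curve, whose pseudo-K\"ahler metrics detect the real solutions of the system. Theorem~\ref{main-CY} states that for every real constructible set $Z$ there is a family with trivial canonical bundles which is neutral Calabi-Yau over $Z$ and not pseudo-K\"ahler outside $Z$. The fibrations are of the kind introduced by Blanchard \cite{Blanchard} and Calabi \cite{Calabi}, and studied further in \cite{Sommese,Catanese,Fei}. Their Ricci-flat metrics are an indefinite version of the semi-flat metrics of \cite{GSVY}.

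The main result is Theorem~\ref{main}, in Section~\ref{semialg}. We blow up a subtorus of one fibre in such a way that a pseudo-K\"ahler metric exists only if the linear system has a \emph{positive} solution. This turns equations into inequalities and gives all semialgebraic sets. The resulting manifolds are all pseudo-Hermitian-symplectic in the sense of \cite{LU}.

The dimension of our manifolds grows with the complexity of $Z$, and their fundamental groups are infinite. We do not know whether universality holds in a fixed dimension, or for simply connected manifolds.

\section{Pseudo-K\"ahler manifolds}\label{general}

\noindent
In this section we describe the general shape of a pseudo-K\"ahler locus, and we prove the two facts about submanifolds on which our constructions rely.

A \emph{holomorphic family} $\{X_t\}_{t\in\Delta}$ is the collection of fibres of a proper holomorphic submersion onto a complex manifold $\Delta$. All fibres are assumed to be connected. We identify $\C^k$ with $\R^{2k}$, and by a \emph{real polynomial} on $\C^k$ we mean a polynomial with real coefficients in $\Real t_1,\Imag t_1,\ldots,\Real t_k,\Imag t_k$.

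\begin{definition}
A subset of $\C^k$ is \emph{real constructible} if it is a finite Boolean combination of sets $\{f=0\}$, with $f$ a real polynomial. It is \emph{semialgebraic} if sets $\{f>0\}$ are allowed as well.
\end{definition}

\subsection{Bott-Chern cohomology and the pseudo-K\"ahler locus}

The following result refines \cite[Proposition 2.5]{LU}, which treats the case where $h^{1,1}_{\rm BC}(X_t)$ is constant.

\begin{theorem}\label{structure}
Let $\{X_t\}_{t\in\Delta}$ be a holomorphic family with pseudo-K\"ahler locus $Z$. Each point of $\Delta$ has a neighbourhood $U$, a holomorphic map $\Phi\colon U\to\C^N$ and a finite partition of $\C^N$ into real constructible sets $C_j$, such that $Z\cap\Phi^{-1}(C_j)$ is open in $\Phi^{-1}(C_j)$ for every $j$.
\end{theorem}

\begin{proof}
We work over a small ball, on which the family is differentiably trivial with fibre $M$. The group $H^{1,1}_{\rm BC}(X_t;\R)$ is the first cohomology group of the sheaf $\cO/\R$ of real pluriharmonic functions. Hence, if $\iota_i(t)\colon H^i(M;\R)\to H^i(X_t,\cO)$ denotes the natural map,
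$$
h^{1,1}_{\rm BC}(X_t)=\dim_\R\operatorname{coker}\iota_1(t)+\dim_\R\ker\iota_2(t).
$$
By Grauert's theorem \cite[Chapter III]{BS}, on a neighbourhood $U$ of the given point there is a finite complex of trivial vector bundles, with holomorphic differentials, whose fibre at $t$ computes $H^\bullet(X_t,\cO)$. After shrinking $U$, bases of $H^1(M;\R)$ and $H^2(M;\R)$ are represented by holomorphic cocycles of this complex. Let $\Phi$ list the entries of the differentials and of these cocycles. By the formula above, $h^{1,1}_{\rm BC}(X_t)$ is determined by the ranks of finitely many real matrices whose entries are linear in $\Real\Phi(t)$ and $\Imag\Phi(t)$. Fixing these ranks gives a partition $\{C_j\}$ with $h^{1,1}_{\rm BC}$ constant on each $\Phi^{-1}(C_j)$.

Now let $t_0\in Z\cap\Phi^{-1}(C_j)$, and let $F$ be a pseudo-K\"ahler metric on $X_{t_0}$. Choose a smooth family of Hermitian metrics and consider the Bott-Chern Laplacians on $(1,1)$-forms \cite{Schweitzer}. Take $\delta>0$ below the first positive eigenvalue at $t_0$, and let $H_t$ be the spectral projection of $[0,\delta]$. For $t$ near $t_0$, the operator $H_t$ depends smoothly on $t$ and has constant rank \cite{KS}. If moreover $t\in\Phi^{-1}(C_j)$, this rank equals $h^{1,1}_{\rm BC}(X_t)$, so the image of $H_t$ consists of harmonic forms, which are closed.

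Write $F=\Real(H_{t_0}F)+i\del\delbar\psi$ with $\psi$ a real function, and let $F^{(t)}$ be the $(1,1)$-component of $F$ on $X_t$. Then
$$
F_t=\Real\big(H_tF^{(t)}\big)+i\del_t\delbar_t\psi
$$
is a real $(1,1)$-form on $X_t$ which tends uniformly to $F$ as $t\to t_0$. For $t\in\Phi^{-1}(C_j)$ close to $t_0$ it is closed and non-degenerate.
\end{proof}

\subsection{An obstruction coming from K\"ahler submanifolds}

The restriction of a pseudo-K\"ahler metric to a submanifold may be degenerate, and its signature may change from point to point. Nevertheless, its cohomology class gives information on the signature of the ambient metric.

\begin{lemma}\label{maxprinciple}
Let $F$ be a pseudo-K\"ahler metric of signature $(P,Q)$ on $X$, and let $Y\subset X$ be a compact complex submanifold admitting a K\"ahler metric. Let $\Theta$ be a closed real $(1,1)$-form on $Y$ cohomologous to $F|_Y$. If every tangent space of $Y$ has a complex subspace of dimension $e$ on which $\Theta\geq0$ (resp. $\Theta\le 0$), then $e\leq P$ (resp. $e\leq Q$).
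\end{lemma}

\begin{proof}
By the $\del\delbar$-lemma, $F|_Y=\Theta+i\del\delbar\psi$ for a real function $\psi$. At a minimum of $\psi$ we have $F|_Y\geq\Theta$, so $F\geq0$ on a subspace of dimension $e$. This subspace meets a negative-definite subspace of dimension $Q$ trivially, whence $e\leq P$. The other case follows by changing the sign of $F$.
\end{proof}

\begin{corollary}\label{torus}
Let $X$ have complex dimension $n+1$ and a pseudo-K\"ahler metric $F$ of signature $(P,Q)$. Let $T\subset X$ be a complex torus of dimension $n$, and let $\alpha$ be the constant form cohomologous to $F|_T$. Then $\alpha$ has bidegree $(1,1)$, and its kernel has complex dimension at most $1$. If $\alpha$ is non-degenerate of signature $(p,q)$, then $P\leq p+1$ and $Q\leq q+1$.
\end{corollary}

\begin{proof}
The form $\alpha$ is the average of the translates of $F|_T$, so it has bidegree $(1,1)$. Suppose that it has $p$ positive, $q$ negative and $z$ zero eigenvalues. Lemma~\ref{maxprinciple} gives $p+z\leq P$ and $q+z\leq Q$. Since $p+q+z=n$ and $P+Q=n+1$, both assertions follow.
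\end{proof}

\subsection{Blow-ups}

The classical argument for K\"ahler manifolds \cite{Blanchard} adapts to centres with definite normal bundle.

\begin{proposition}\label{blowup}
Let $X$ be a compact complex manifold with a pseudo-K\"ahler metric $F$ of signature $(P,Q)$. Let $Y\subset X$ be a closed complex submanifold such that $F$ is positive-definite on the $F$-orthogonal space $TY^\perp$. Then the blow-up $\sigma\colon\widetilde X\to X$ along $Y$ has a pseudo-K\"ahler metric of signature $(P,Q)$.
\end{proposition}

\begin{proof}
The hypothesis implies that $TX|_Y=TY\oplus TY^\perp$. A point of the exceptional divisor corresponds to a line $\nu\subset T_yY^\perp$, and the image of $d\sigma$ at this point is $T_yY\oplus\nu$. On this space $F$ is non-degenerate with $Q$ negative eigenvalues. Therefore $\sigma^*F$ has exactly $Q$ negative eigenvalues at every point of $\widetilde X$, and its kernel is $\ker d\sigma$.

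Diagonalizing $\sigma^*F$ with respect to a Hermitian metric, we get a continuous splitting $T\widetilde X=\mathcal P\oplus\mathcal N$ into bundles of ranks $P$ and $Q$. The form $\sigma^*F$ is negative-definite on $\mathcal N$ and semipositive on $\mathcal P$, where it vanishes only on $\ker d\sigma$.

There is a closed real $(1,1)$-form $\Theta$ on $\widetilde X$ which is positive on the fibres of the exceptional divisor over $Y$, that is, on $\ker d\sigma$ (see \cite[Section 3.3.3]{Voisin}). On the unit sphere bundle of $\mathcal P$, the form $\Theta$ is positive near the zeros of $\sigma^*F$, and $\sigma^*F$ has a positive lower bound elsewhere. So, for small $\delta>0$, the form $\sigma^*F+\delta\,\Theta$ is positive-definite on $\mathcal P$ and negative-definite on $\mathcal N$.
\end{proof}

\section{Neutral Calabi-Yau manifolds}\label{CY}

\noindent
This section is devoted to the proof that every real constructible set is the neutral Calabi-Yau locus of a family. We first construct Ricci-flat metrics on torus fibrations. We then reduce the existence of pseudo-K\"ahler metrics on suitable fibrations to a problem about matrices, and finally to a system of linear equations.

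\subsection{Torus fibrations over a curve}\label{fibrations}

Let $V$ be a real vector space of dimension $2n$, let $\Lambda\subset V$ be a lattice, and put $T=V/\Lambda$. Let $B$ be a compact Riemann surface and $S\subset B\times V_\C$ a holomorphic subbundle of rank $n$ with $S_b\cap\overline{S_b}=0$ for every $b\in B$. Denote by $J_b$ the complex structure on $V$ whose $(-i)$-eigenspace is $S_b$, and by $\cQ$ the quotient bundle $(B\times V_\C)/S$.

The natural map $(V,J_b)\to\cQ_b$ is a complex isomorphism, and each $v\in V$ defines a holomorphic section of $\cQ$. Hence $Y=\cQ/\Lambda$ is a compact complex manifold of dimension $n+1$. It is the product $B\times T$ with the complex structure $J_B\oplus J_b$, and the projection $\pi\colon Y\to B$ is holomorphic. Its canonical bundle is
$$
K_Y=\pi^*(K_B\otimes\det S).
$$
If $S$ depends holomorphically on a parameter, we obtain a holomorphic family.

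A constant real form $\alpha\in\Lambda^2V^*$ has bidegree $(1,1)$ for $J_b$ if and only if it vanishes on $S_b$. When this holds for all $b$, we say that $\alpha$ is \emph{admissible}. The signature of a non-degenerate admissible form does not depend on $b$, because $B$ is connected.

\begin{proposition}\label{semiflat}
Suppose that $K_B\otimes\det S$ is trivial, and let $\alpha$ be a non-degenerate admissible form of signature $(p,q)$. Then there is a positive area form $\mu$ on $B$ such that $F=\alpha+\pi^*\mu$ is a pseudo-K\"ahler metric of signature $(p+1,q)$ on $Y$ with a parallel holomorphic volume form.
\end{proposition}

\begin{proof}
A trivialization of $K_B\otimes\det S$ gives a holomorphic volume form $\Omega$ on $Y$ which is invariant under the translations of $T$. So $\Omega\wedge\overline\Omega$ is a constant multiple of $\alpha^n\wedge\pi^*\mu$, for some positive area form $\mu$. The form $F=\alpha+\pi^*\mu$ is closed, of bidegree $(1,1)$ and of signature $(p+1,q)$. Since $F^{n+1}=(n+1)\,\alpha^n\wedge\pi^*\mu$, the form $\Omega$ has constant length. The Levi-Civita connection induces the Chern connection on $K_Y$, for which a holomorphic section of constant length is parallel.
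\end{proof}

\subsection{The family associated to a set of matrices}

Let $W=\C^3$, with coordinates $w_0,w_1,w_2$ and K\"ahler form $\alpha_0=\frac i2\sum dw_j\wedge d\bar w_j$. We write $W=W_1\oplus W_2$, where $W_1=\C\times\{0\}$ and $W_2=\{0\}\times\C^2$. For $m\geq1$ we take
$$
V=W\otimes_\R\R^m,\qquad \Lambda=\Z[i]^3\otimes\Z^m,\qquad n=3m .
$$
A real symmetric bilinear form $h$ on $\R^m$ defines a form $\alpha_0\otimes h\in\Lambda^2V^*$.

Let $M_1=\Id,M_2(t),\ldots,M_l(t)$ be complex $m\times m$ matrices that are holomorphic polynomials in $t\in\C^k$. We set
$$
\cH(t)=\{\,h \text{ real symmetric}\mid hM_j(t)\text{ is symmetric for } 1\leq j\leq l\,\}.
$$
In other words, $h\in\cH(t)$ if every $M_j(t)$ is self-adjoint for the complex bilinear extension of $h$.

\begin{proposition}\label{matrices}
Let $\Delta\subset\C^k$ be a bounded open set. There are a curve $B$, a point $b_0\in B$ and a holomorphic family $\{Y_t\}_{t\in\Delta}$ of torus fibrations over $B$, as in Section~$\ref{fibrations}$, such that for every $t\in\Delta$:
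\begin{enumerate}
\item[\rm (i)] $K_B\otimes\det S$ is trivial;
\item[\rm (ii)] $J_{b_0}$ is multiplication by $-i$ on $W_1\otimes\R^m$ and by $i$ on $W_2\otimes\R^m$;
\item[\rm (iii)] the admissible forms on $Y_t$ are the forms $\alpha_0\otimes h$ with $h\in\cH(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $d\geq1$ so large that there are linearly independent homogeneous polynomials $s_1,\ldots,s_l$ of degree $2d$ in $x_0,x_1,x_2$ vanishing at $b_0=[1:0:0]$. Let $B\subset\PP^2$ be a smooth curve of degree $2dm+3$ through $b_0$, so that $K_B=\cO(2dm)$. The $s_j$ remain independent on $B$.

For $b=[x_0:x_1:x_2]\in B$, put $a=(x_0^d,x_1^d,x_2^d)\in W$ and $\ell_b=\C a$. The lines $\ell_b$ form a line bundle $\ell\cong\cO(-d)$. They span $W$, and infinitely many of them are distinct.

Using the forms $dw_j$ and $d\bar w_j$ as coordinates, we identify
$$
V_\C=(W\otimes\C^m)\oplus(W^*\otimes\C^m).
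$$
Conjugation exchanges the two summands. For $\xi\in W^*\otimes\C^m$ we have $\xi(a)\in\C^m$. Given $\varepsilon\in\C$, we define
\begin{equation}\label{defS}
S_b=\Big\{(a\otimes u,\,\xi)\ \Big|\ u\in\C^m,\ \ \xi(a)=\varepsilon\sum_{j=1}^l s_j(x)\,M_j(t)\,u\Big\}.
\end{equation}
This does not depend on the homogeneous coordinates $x$ of $b$. It is a holomorphic subbundle of rank $3m$, which depends holomorphically on $(\varepsilon,t)$.

When $\varepsilon=0$ or $b=b_0$ we have $S_b=(\ell_b\oplus\Ann\ell_b)\otimes\C^m$. This is the $(-i)$-eigenspace of the complex structure equal to $-i$ on $\ell_b\otimes\R^m$ and to $i$ on $\ell_b^\perp\otimes\R^m$. Since $B\times\overline\Delta$ is compact, we can fix a small $\varepsilon\neq0$ such that $S_b\cap\overline{S_b}=0$ for all $b\in B$ and $t\in\Delta$. This defines $Y_t$, and (ii) holds because $\ell_{b_0}=W_1$. The exact sequence
$$
0\longrightarrow\Ann\ell\otimes\C^m\longrightarrow S\longrightarrow\ell\otimes\C^m\longrightarrow0
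$$
and the isomorphism $\det(\Ann\ell)\cong\ell$ give $\det S=\cO(-2dm)$, which proves (i).

To prove (iii), let $\alpha$ be admissible. Its restriction to $W^*\otimes\C^m$ is an $m\times m$ array of bilinear forms on $W^*$, and each of them vanishes on all the planes $\Ann\ell_b$. The symmetric part of such a form is a quadric containing infinitely many planes, so it is zero. The skew part is an element of $\Lambda^2W$ whose wedge product with every $\ell_b$ vanishes, so it is zero too. Thus $\alpha$ vanishes on $W^*\otimes\C^m$ and, being real, also on $W\otimes\C^m$.

The remaining component of $\alpha$ is an $m\times m$ array of endomorphisms of $W$. Pairing a general element of $S_b$ with $\Ann\ell_b\otimes\C^m\subset S_b$, we see that each of these endomorphisms preserves every $\ell_b$. The eigenvalue is a holomorphic function on $B$, hence constant, and so the endomorphism is scalar. Therefore
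$$
\alpha=\frac i2\sum_{j,\mu,\nu}h_{\mu\nu}\,dw_{j\mu}\wedge d\bar w_{j\nu},
$$
where the matrix $h$ is Hermitian because $\alpha$ is real. On two elements of \eqref{defS}, a form of this type takes the value
$$
\frac i2\big(u^{\mathsf T}h\,\xi'(a)-u'^{\mathsf T}h\,\xi(a)\big)
=\frac{i\varepsilon}2\sum_j s_j(x)\big(u^{\mathsf T}hM_j(t)u'-u'^{\mathsf T}hM_j(t)u\big).
$$
As the $s_j$ are independent, the form is admissible if and only if every $hM_j(t)$ is symmetric. For $j=1$ this says that $h$ is symmetric, hence real.
\end{proof}

By (ii), the Hermitian form of $\alpha_0\otimes h$ on the fibre over $b_0$ is $(-h)\oplus h\oplus h$. Consequently, if $h$ is non-degenerate with $r_+$ positive and $r_-$ negative eigenvalues, the signature $(p,q)$ of $\alpha_0\otimes h$ satisfies
\begin{equation}\label{signature}
p-q=r_+-r_- .
\end{equation}

\begin{lemma}\label{nondeg}
Let $X$ be either $Y_t$ or its blow-up along a submanifold of the fibre over $b_0$, and let $F$ be a pseudo-K\"ahler metric on $X$. Then the class of $F$ on the fibres over $B\setminus\{b_0\}$ is $\alpha_0\otimes h$, for a non-degenerate $h\in\cH(t)$.
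\end{lemma}

\begin{proof}
The class of $F$ on these fibres is a constant form $\alpha$ independent of $b$. By Corollary~\ref{torus} it has bidegree $(1,1)$ for every $b\neq b_0$, and by continuity it is admissible. Hence $\alpha=\alpha_0\otimes h$ with $h\in\cH(t)$. The kernel of $\alpha$ has complex dimension $3\dim\ker h$, and this number is at most $1$ by Corollary~\ref{torus}.
\end{proof}

\subsection{The matrices associated to a linear system}\label{systems}

Let $A(t)$ be a complex matrix with $r$ columns whose entries are holomorphic polynomials in $t$. We are interested in the \emph{real} solutions $y\in\R^r$ of $A(t)y=0$.

Let $E$ be a real vector space with basis $f,e_1,\ldots,e_r,e'_1,\ldots,e'_r$, and denote the dual basis by asterisks. We put $m=4r+3$ and $\R^m=E\oplus E^*\oplus\R$. For $y\in\R^r$ and $\tau\in\R$, let $G$ be the symmetric form on $E$ whose only possibly non-zero entries are
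$$
G(f,f)=\tau,\qquad G(f,e_j)=G(e_j,f)=y_j,\qquad G(e'_j,e'_j)=y_j .
$$
For $\rho\in\R$ we define a symmetric form $h=h_{y,\tau,\rho}$ on $\R^m$ by
\begin{equation}\label{defh}
h\big((e,\varphi,s),(\tilde e,\tilde\varphi,\tilde s)\big)=G(e,\tilde e)+y_1\big(\varphi(\tilde e)+\tilde\varphi(e)\big)+\rho\,s\tilde s .
\end{equation}
It is non-degenerate if and only if $y_1\rho\neq0$. In that case $E^*$ is a maximal isotropic subspace of $E\oplus E^*$, so $r_+-r_-$ is the sign of $\rho$.

\begin{lemma}\label{gadget}
There are matrices $M_1=\Id,M_2(t),\ldots,M_l(t)$, holomorphic and polynomial in $t$, such that
$$
\cH(t)=\{\,h_{y,\tau,\rho}\mid y\in\R^r,\ A(t)y=0,\ \ \tau,\rho\in\R\,\}.
$$
\end{lemma}

\begin{proof}
We list the matrices as endomorphisms of $\C^m$, together with the condition that their self-adjointness imposes on $h$.

The projection onto the last summand is self-adjoint if and only if this summand is orthogonal to $E\oplus E^*$.

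Next, take the maps $(e,\varphi,s)\mapsto(0,\beta e,0)$, where $\beta\colon E\to E^*$ runs over a basis of the symmetric forms. Their self-adjointness forces $h$ to vanish on $E^*\times E^*$. Writing $h(\varphi,e)=\varphi(Le)$, it also forces $\beta(e,L\tilde e)=\beta(\tilde e,Le)$ for all $\beta$. This means that $e\cdot L\tilde e=\tilde e\cdot Le$ in the symmetric algebra of $E$, so $L=\lambda\Id$ for some $\lambda\in\R$. Thus the conditions so far say exactly that $h$ has the shape \eqref{defh}, with an arbitrary symmetric form $G$ and with $\lambda$ in place of $y_1$.

For such a form $h$, and linear maps $K\colon E_\C\to E_\C$ and $R\colon E_\C\to E_\C^*$, the endomorphism
$$
(e,\varphi,s)\longmapsto(Ke,\ \varphi\circ K+Re,\ 0)
$$
is self-adjoint if and only if $G(Ke,\tilde e)+\lambda\,(Re)(\tilde e)$ is symmetric in $e$ and $\tilde e$. We use the following endomorphisms of this kind, where $R=0$ except in the last case.
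\begin{enumerate}
\item[(a)] $Ke=f^*(e)\,e_j$. The condition is $G(e_j,\cdot)=y_jf^*$ for some $y_j\in\R$.
\item[(b)] $Ke=e_j'^*(e)\,e'_j$. The condition is $G(e'_j,\cdot)=z_je_j'^*$ for some $z_j\in\R$.
\item[(c)] $Ke=e_j'^*(e)\,e_j+f^*(e)\,e'_j$. Given (a) and (b), the condition is $z_j=y_j$.
\item[(d)] $Ke=e_1^*(e)\sum_jA_{ij}(t)\,e_j$, for each row $i$ of $A(t)$. Given (a), the condition is $\sum_jA_{ij}(t)y_j=0$.
\item[(e)] $Ke=e_1^*(e)\,e_1$ and $Re=-e_1^*(e)f^*$. Given (a), the condition is $\lambda=y_1$.
\end{enumerate}
Together these conditions describe the set in the statement.
\end{proof}

We call the family $\{Y_t\}$ given by Lemma~\ref{gadget} and Proposition~\ref{matrices} the \emph{family associated to} $A(t)$. Its members have even complex dimension $3m+1=12r+10$.

\begin{proposition}\label{criterion}
If $A(t)y=0$ has a real solution with $y_1\neq0$, then $Y_t$ admits a neutral Calabi-Yau structure. Otherwise $Y_t$ admits no pseudo-K\"ahler metric.
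\end{proposition}

\begin{proof}
Given such a solution, take $h=h_{y,0,-1}$. By \eqref{signature}, the admissible form $\alpha_0\otimes h$ has signature $(p,p+1)$, so Proposition~\ref{semiflat} gives a neutral Calabi-Yau structure. Conversely, if $Y_t$ is pseudo-K\"ahler, then $\cH(t)$ has a non-degenerate element by Lemma~\ref{nondeg}. By Lemma~\ref{gadget}, it comes from a real solution with $y_1\neq0$.
\end{proof}

\subsection{Universality for neutral Calabi-Yau manifolds}

The matrix $A(t)$ has to be holomorphic in $t$. This is no restriction, because the unknowns are real.

\begin{lemma}\label{holomorphic}
Consider a homogeneous linear system in real unknowns $y$ whose coefficients are real polynomials on $\C^k$. There is a homogeneous linear system in real unknowns $(y,y')$, with coefficients holomorphic and affine in $t$, such that for each $t$ its solutions project onto the solutions of the first system.
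\end{lemma}

\begin{proof}
Given an unknown $w$, introduce two real unknowns $u,v$ and the equation $u+iv=t_jw$. This forces $u=(\Real t_j)w$ and $v=(\Imag t_j)w$. By repeating the process, each product of a real monomial with an original unknown that occurs in the system becomes a new unknown. In terms of these, the original equations have constant coefficients.
\end{proof}

\begin{theorem}\label{main-CY}
Let $Z\subset\C^k$ be a real constructible set and let $\Delta\subset\C^k$ be a bounded open set. There is a holomorphic family $\{Y_t\}_{t\in\Delta}$ of compact complex manifolds with trivial canonical bundle such that:
\begin{enumerate}
\item[\rm (i)] $Y_t$ is a neutral Calabi-Yau manifold for $t\in\Delta\cap Z$;
\item[\rm (ii)] $Y_t$ admits no pseudo-K\"ahler metric for $t\in\Delta\setminus Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z$ in conjunctive normal form. Taking products and sums of squares, we express it as a finite intersection of sets $\{f_i=0\}\cup\{g_i\neq0\}$, with $f_i,g_i$ real polynomials. Consider the system
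$$
f_i\,\mu_i=0,\qquad g_i\,\lambda_i+\mu_i=y_1
$$
in the real unknowns $y_1,\lambda_i,\mu_i$. It has a solution with $y_1\neq0$ exactly when $t\in Z$. Now apply Lemma~\ref{holomorphic} and Proposition~\ref{criterion}.
\end{proof}

\section{Semialgebraic sets}\label{semialg}

\noindent
For the families of Section~\ref{CY}, the existence of a pseudo-K\"ahler metric is governed by equations and their negations. In this section we produce inequalities by means of a blow-up, and we prove the main theorem.

Recall from \cite[Definition 4.1]{LU} that a complex manifold is \emph{pseudo-Hermitian-symplectic} if it has a symplectic form whose $(1,1)$-component is non-degenerate. We call a vector $y\in\R^r$ \emph{positive} if all its coordinates are strictly positive.

\begin{lemma}\label{LP}
For every semialgebraic set $Z\subset\C^k$ there is a complex matrix $A(t)$, holomorphic and affine in $t$, with the following properties:
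\begin{enumerate}
\item[\rm (i)] $t\in Z$ if and only if $A(t)y=0$ has a positive solution;
\item[\rm (ii)] in any real solution, each coordinate is equal to some other coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $f\neq0$ means $f^2>0$, and $g\leq0$ means $g=0$ or $-g>0$. So the conjunctive normal form expresses $Z$ as a finite intersection of sets
$$
\{f=0\}\cup\{g_1>0\}\cup\cdots\cup\{g_s>0\}.
$$
A point $t$ lies in such a set if and only if the system
$$
f\mu=0,\qquad \lambda_1g_1+\cdots+\lambda_sg_s+\mu=\nu
$$
has a solution with $\lambda_1,\ldots,\lambda_s,\nu>0$ and $\mu\in\R$. Indeed, if $f=0$ we may take $\mu$ large. If $f\neq0$, then $\mu=0$, and some positive combination of the $g_j$ is positive exactly when one of them is.

Put these systems together, with separate unknowns, and apply Lemma~\ref{holomorphic}. Then replace each unknown whose sign is not prescribed by the difference of two positive unknowns. This gives (i). Finally, add a copy of each unknown, together with the equation saying that the two are equal.
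\end{proof}

\begin{theorem}\label{main}
Let $Z\subset\C^k$ be a semialgebraic set and let $\Delta\subset\C^k$ be a bounded open set. There is a holomorphic family $\{X_t\}_{t\in\Delta}$ of compact complex manifolds such that:
\begin{enumerate}
\item[\rm (i)] $X_t$ admits a neutral pseudo-K\"ahler metric for $t\in\Delta\cap Z$;
\item[\rm (ii)] $X_t$ admits no pseudo-K\"ahler metric, of any signature, for $t\in\Delta\setminus Z$;
\item[\rm (iii)] $X_t$ is pseudo-Hermitian-symplectic for every $t\in\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A(t)$ be given by Lemma~\ref{LP}, and let $\{Y_t\}$ be the associated family. We keep the notation of Section~\ref{systems} and consider the subspaces
$$
D_0=\{(e,\varphi,s)\in\R^m\mid\varphi(e'_j)=0\text{ for }1\leq j\leq r\},\qquad
U=(W_1\otimes\R^m)\oplus(W_2\otimes D_0)\subset V .
$$
The subspace $U$ is rational with respect to $\Lambda$. By Proposition~\ref{matrices}(ii), it is complex for $J_{b_0}$, and $J_{b_0}$ does not depend on $t$. Hence $U$ defines a complex subtorus $T_0$, of codimension $c=2r$, in the fibre $T_{b_0}$ of every $Y_t$. Blowing up $T_0\times\Delta$ in the total space, we obtain a holomorphic family whose members are the blow-ups $\sigma\colon X_t\to Y_t$ along $T_0$.

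We first compute the orthogonal space of $U$ for a form $\alpha=\alpha_0\otimes h$, with $h=h_{y,\tau,\rho}$ non-degenerate. The vectors $v_j=(y_1e'_j,\,-y_je_j'^*,\,0)$ satisfy
$$
h\big(v_j,(e,\varphi,s)\big)=y_1^2\,\varphi(e'_j).
$$
So they form a basis of the $h$-orthogonal space of $D_0$, and $h(v_i,v_j)=-y_1^2\,y_j\,\delta_{ij}$. Therefore $U^\perp=W_2\otimes\langle v_1,\ldots,v_r\rangle$. The numbers of positive, negative and zero eigenvalues of $\alpha$ on $U^\perp$ are
\begin{equation}\label{inertia}
c_+=2\,\#\{j\mid y_j<0\},\qquad c_-=2\,\#\{j\mid y_j>0\},\qquad c_0=2\,\#\{j\mid y_j=0\}.
\end{equation}

To prove (i), let $t\in Z$. Choose a solution $y$ such that $-y$ is positive, and take $h=h_{y,0,-1}$. As in Proposition~\ref{criterion}, the form $F=\alpha+\pi^*\mu$ is a neutral metric on $Y_t$. The $F$-orthogonal space of $T_0$ is $U^\perp\oplus T_{b_0}B$, which is positive-definite by \eqref{inertia}. Proposition~\ref{blowup} then gives a neutral metric on $X_t$.

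To prove (ii), suppose that $X_t$ has a pseudo-K\"ahler metric $F$ of signature $(P,Q)$. We will show that $t\in Z$. By Lemmas~\ref{nondeg} and~\ref{gadget}, the class of $F$ on a general fibre is a non-degenerate form $\alpha=\alpha_0\otimes h_{y,\tau,\rho}$ with $A(t)y=0$. If $(p,q)$ is its signature, Corollary~\ref{torus} gives
\begin{equation}\label{bound}
P\leq p+1,\qquad Q\leq q+1 .
\end{equation}

The normal bundle of $T_0$ in $T_{b_0}$ is trivial. So the strict transform of $T_{b_0}$ meets the exceptional divisor $\mathcal E$ of $\sigma$ in a K\"ahler submanifold
$$
D=T_0\times\PP^{c-1}\subset X_t ,
$$
and the class $-[\mathcal E]$ restricts on $D$ to the hyperplane class $[\omega_{\rm FS}]$ of the second factor. Write $[F]=\sigma^*\kappa-\lambda[\mathcal E]$, with $\kappa\in H^2(Y_t;\R)$ and $\lambda\in\R$. The class $\kappa$ restricts to $\alpha$ on every fibre of $Y_t=B\times T$. Hence $F|_D$ is cohomologous to
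$$
\Theta=\alpha|_U+\lambda\,\omega_{\rm FS}.
$$

The radical of $\alpha|_U$ is $U\cap U^\perp$, which has dimension $c_0$. The form $\alpha|_U$ thus has $p-c_+-c_0$ positive and $q-c_--c_0$ negative eigenvalues. In particular, it is semipositive on a subspace of dimension $p-c_+$, and seminegative on a subspace of dimension $q-c_-$.

Suppose that $\lambda\geq0$. Then, at every point of $D$, the form $\Theta$ is semipositive on a subspace of dimension $(p-c_+)+(c-1)$. By Lemma~\ref{maxprinciple} and \eqref{bound} we get $p-c_++c-1\leq p+1$, that is,
$$
c_-+c_0\leq2 .
$$
By \eqref{inertia}, at most one coordinate of $y$ is non-negative. Lemma~\ref{LP}(ii) excludes the case of exactly one, so $-y$ is a positive solution. If $\lambda\leq0$, the same argument gives $c_++c_0\leq2$, and $y$ is a positive solution. In either case $t\in Z$.

It remains to prove (iii). The construction depends holomorphically on the parameter $\varepsilon$ in \eqref{defS}, and the proofs of (i) and (ii) apply to every small $\varepsilon\neq0$. For $\varepsilon=0$ the manifold $X_t$ does not depend on $t$, and every form $\alpha_0\otimes h$ is admissible. The proof of (i), with $y=(-1,\ldots,-1)$, shows that this manifold is pseudo-K\"ahler. Small deformations of a compact pseudo-K\"ahler manifold are pseudo-Hermitian-symplectic \cite[Proposition 4.5]{LU}. Since $\overline\Delta$ is compact, (iii) holds once $\varepsilon$ is small enough.
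\end{proof}

Families can be pulled back by holomorphic maps. So Theorem~\ref{main} gives the following counterpart of Theorem~\ref{structure}.

\begin{corollary}\label{pullback}
Let $\Phi\colon\Delta\to\C^N$ be a bounded holomorphic map from a complex manifold, and let $Z\subset\C^N$ be semialgebraic. Then $\Phi^{-1}(Z)$ is the pseudo-K\"ahler locus of a holomorphic family over $\Delta$.
\end{corollary}

Thus every stratum $\Phi^{-1}(C_j)$ allowed by Theorem~\ref{structure} occurs locally as a pseudo-K\"ahler locus, and so does every relatively open subset of it defined by polynomial inequalities in $\Real\Phi$ and $\Imag\Phi$. We end with an example in which the loss of the metric is not caused by the vanishing of volumes.

\begin{example}\label{disc}
Let $\Delta=\{t\in\C\mid|t|<2\}$, and apply the proof of Lemma~\ref{LP} to the single equation
$$
(1-|t|^2)\,y_1=y_2 .
$$
Real solutions with $y_1\neq0$ exist for every $t$, so every $Y_t$ is a neutral Calabi-Yau manifold. Positive solutions exist only for $|t|<1$. Hence the blow-up $X_t$ is pseudo-K\"ahler exactly over the open unit disc.

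For $1\leq|t|<2$ the manifold $X_t$ is pseudo-Hermitian-symplectic. It also carries a closed real $(1,1)$-form of non-zero volume that is non-degenerate outside a divisor, namely the pull-back of the metric of $Y_t$. Even so, it has no pseudo-K\"ahler metric. In particular, the indefinite analogue of the conjecture of Demailly and P\u{a}un is false.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} C. B\u{a}nic\u{a}, O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, London, 1976.

\bibitem{Blanchard} A. Blanchard, Sur les vari\'et\'es analytiques complexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{73} (1956), 157--202.

\bibitem{Calabi} E. Calabi, Construction and properties of some 6-dimensional almost complex manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{87} (1958), 407--438.

\bibitem{Catanese} F. Catanese, Deformation in the large of some complex manifolds, I, \emph{Ann. Mat. Pura Appl.} \textbf{183} (2004), 261--289.

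\bibitem{DP} J.-P. Demailly, M. P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} \textbf{159} (2004), 1247--1274.

\bibitem{Fei} T. Fei, Generalized Calabi-Gray geometry and heterotic superstrings, arXiv:1807.08737.

\bibitem{FPPS} A. Fino, H. Pedersen, Y.-S. Poon, M.W. S{\o}rensen, Neutral Calabi-Yau structures on Kodaira manifolds, \emph{Comm. Math. Phys.} \textbf{248} (2004), 255--268.

\bibitem{GSVY} B. Greene, A. Shapere, C. Vafa, S.-T. Yau, Stringy cosmic strings and noncompact Calabi-Yau manifolds, \emph{Nuclear Phys. B} \textbf{337} (1990), 1--36.

\bibitem{KS} K. Kodaira, D.C. Spencer, On deformations of complex analytic structures, III. Stability theorems for complex structures, \emph{Ann. of Math.} \textbf{71} (1960), 43--76.

\bibitem{LU} A. Latorre, L. Ugarte, On the stability of compact pseudo-K\"ahler and neutral Calabi-Yau manifolds, arXiv:2001.04821.

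\bibitem{LU2} A. Latorre, L. Ugarte, Nilmanifolds with non-nilpotent complex structures and their pseudo-K\"ahler geometry, arXiv:2407.18692.

\bibitem{Mnev} N.E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and geometry -- Rohlin Seminar}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem{Petean} J. Petean, Indefinite K\"ahler-Einstein metrics on compact complex surfaces, \emph{Comm. Math. Phys.} \textbf{189} (1997), 227--235.

\bibitem{Schweitzer} M. Schweitzer, Autour de la cohomologie de Bott-Chern, arXiv:0709.3528.

\bibitem{Sommese} A.J. Sommese, Quaternionic manifolds, \emph{Math. Ann.} \textbf{212} (1975), 191--214.

\bibitem{Vakil} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} \textbf{164} (2006), 569--590.

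\bibitem{Voisin} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem{Yamada} T. Yamada, A pseudo-K\"ahler structure on a nontoral compact complex parallelizable solvmanifold, \emph{Geom. Dedicata} \textbf{112} (2005), 115--122.

\end{thebibliography}

\end{document}
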